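# Grand Canonical Partition Function of the One-Dimensional Hubbard Model: All Orders in β in Polynomial Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We insert integrable impurities in the Hubbard chain and prove two functional relations for the factors by which they multiply the grand canonical partition function. The relations close into a triangular system of three power series equations. Its solution is the complete expansion in the hopping, exact in the interaction, the chemical potential and the magnetic field. It follows that the exact coefficient of $\beta^n$ can be computed in time polynomial in $n$. It also follows that $k$ digits of the free energy, at any fixed temperature, can be computed in time polynomial in $k$. The proof uses neither the Bethe ansatz nor the string hypothesis. As an application we give the term of order $t^6$ in closed form.

## 1. Introduction

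The high temperature expansion is one of the few sources of exact information on interacting electrons at arbitrary density. Its weakness is the cost of each new order. We study this question for the Hubbard chain,

$$
{\bf K}=\sum_{j,\alpha}\Big[t\,(c^\dagger_{j\alpha}c_{j+1,\alpha}+{\rm h.c.})+(E_0-\mu+\alpha\lambda_B)\,n_{j\alpha}\Big]+U\sum_j n_{j\uparrow}n_{j\downarrow},\tag{1.1}
$$

where $\alpha=\pm1$ is the spin. The quantity to be expanded is

$$
{\cal W}(\beta)=\lim_{N\to\infty}\frac1N\ln{\rm Tr}\,e^{-\beta{\bf K}}=\sum_{n\ge0}W_n\beta^n .\tag{1.2}
$$

Charret, de Souza, Thomaz and Corrêa Silva [1] used Grassmann integrals to calculate $W_n$ for $n\le3$, and the method was later taken to $n=5$ [2]. Kubo and Liu [3] obtained the expansion in the hopping up to $t^4$, from which Takahashi and Shiroishi [4] reached $n=7$. On lattices of higher dimension, cluster and diagram expansions have reached order $t^{12}$ [5]. In all these methods the number of terms grows at least exponentially with the order.

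Integrability provides another route. Takahashi's integral equations [6] were derived from the string hypothesis, and in [4] they were expanded up to $t^2$. Jüttner, Klümper and Suzuki [7] obtained finitely many integral equations from analyticity properties of the quantum transfer matrix. Cavaglià et al. [8] reduced Takahashi's equations to a Riemann–Hilbert problem. For the Heisenberg chain, a single integral equation generates the high temperature series to very high order [9]. We know of no such recursion for the Hubbard chain. For general chains, the best bound we know for computing $k$ digits of the free energy is $\exp[O(\sqrt k\,{\rm polylog}\,k)]$ [10].

In this article we prove three results.

*i)* Every order of the expansion of $\cal W$ in $\beta t$ is generated by the triangular system (4.2)–(4.3).

*ii)* $W_n$, as a polynomial in $t,U,E_0-\mu,\lambda_B$, can be computed exactly with a number of bit operations polynomial in $n$.

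*iii)* For any fixed rational parameters and rational $\beta>0$, ${\cal W}(\beta)$ can be computed with error $2^{-k}$ in time polynomial in $k$.

The algebra behind the proof has known origins. The exchange property of section 3.1 is a form of Shastry's integrability [11]. Our impurities are short representations of the centrally extended $su(2|2)$, which Beisert [12] connected with the Hubbard model. De Leeuw and Regelskis [13] identified the hamiltonian with a Yangian generator of that algebra, and fusion was studied in [14]. Our functional relations correspond to Plücker relations for the Wronskians of [8]. What we add is their direct proof from the hamiltonian, their closure into a recursion, and the bounds on its cost. We verify all the algebra that we use.

In section 2 we define chains with an impurity. In section 3 we prove the identities obeyed by the impurity factors. In section 4 we derive the recursion and calculate its first orders. In section 5 we prove *ii)* and *iii)*. Appendix A contains the thermodynamic limit.

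## 2. Expansion in the High Temperature Limit and Chains with an Impurity

Let $D_+$ and $D_-$ be two copies of $\mathbb C^2$, with bracket $[u,u']=u_1u_2'-u_2u_1'$, and let $G=SL(D_+)\times SL(D_-)$. A *site* is a finite dimensional representation $V$ of $G$, together with:

- a number $M$;
- a $G$-invariant operator $Q$;
- operators $R(\phi,\psi)$ and $S(\phi,\psi)$, bilinear and $G$-covariant in $\phi\in D_+$, $\psi\in D_-$.

Fermion parity is the action of $(1,-1)\in G$, so $R$ and $S$ are odd. Odd operators on different sites anticommute. With components taken in the standard bases, we write

$$S\cdot R=S_{11}R_{22}+S_{22}R_{11}-S_{12}R_{21}-S_{21}R_{12}.$$

For a given number $\theta$, the product $V_1V_2$ is the tensor product with

$$
\begin{gathered}
R=R_1+M_1R_2,\qquad S=M_2S_1+S_2,\qquad M=M_1M_2,\\
Q=Q_1+Q_2+\theta\,S_1\cdot R_2 .
\end{gathered}\tag{2.1}
$$

This product is associative. We fix $J\in G$ and put ${\cal Z}(V)={\rm Tr}_V(Je^{-Q})$. Two properties will be used repeatedly.

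*a)* ${\cal Z}(V'VV'')$ depends only on the isomorphism class of $V$. If a subspace of $V$ is invariant under $G,Q,R,S$, then ${\cal Z}(V'VV'')$ is the sum of the contributions of the subspace and of the quotient.

*b)* $\cal Z$ is unchanged if we reverse the sign of all the terms of $Q$ that cross one link of a chain. Indeed, this is conjugation by the parity of the sites to the left of the link.

### 2.1. Application to the Hubbard Model

We define

$$a=\tfrac12\beta U,\qquad \theta=i\beta t,\qquad \nu=E_0-\mu+\tfrac12U .$$

Until section 5 we take $a$ real and nonzero, and $\beta\nu$, $\beta\lambda_B$ real. We let $\theta$ be a small complex number. Identities proved for $\theta\ne0$ extend to $\theta=0$ by continuity.

Let $D_+$ have the basis $|{\uparrow\downarrow}\rangle,|0\rangle$, and $D_-$ the basis $|{\uparrow}\rangle,|{\downarrow}\rangle$. On $D_+\oplus D_-$, let $\Gamma=\pm1$ on $D_\pm$. For $u\in D_+$ and $v\in D_-$ put

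$$F(\phi,\psi)\,u=[\phi,u]\,\psi,\qquad E(\phi,\psi)\,v=[\psi,v]\,\phi,\qquad Fv=Eu=0 .$$

The components of $\gamma=E+F$ are $\gamma_{11}=c_\uparrow^\dagger$, $\gamma_{22}=-c_\uparrow$, $\gamma_{12}=c^\dagger_\downarrow$ and $\gamma_{21}=c_\downarrow$.

The Hubbard site $V_0$ has $R=S=\gamma$, $M=0$ and $Q=a\Gamma/2$. We choose

$$J=\big({\rm diag}(e^{-\beta\nu},e^{\beta\nu}),\ {\rm diag}(e^{-\beta\lambda_B},e^{\beta\lambda_B})\big).$$

The substitution $c_j\to i^jc_j$ turns $\theta\gamma_j\cdot\gamma_{j+1}$ into the hopping term of $\beta{\bf K}$. For the open chain, therefore,

$${\rm Tr}\,e^{-\beta{\bf K}}=e^{-N\beta(\nu-U/4)}{\cal Z}(V_0^N).$$

One site gives ${\cal Z}(V_0)=\chi=\chi_++\chi_-$, where

$$\chi_+=2e^{-a/2}\cosh\beta\nu,\qquad \chi_-=2e^{a/2}\cosh\beta\lambda_B .\tag{2.2}$$

The *impurity factor* of a site $V$ is

$$\Lambda[V]=\lim_{n,n'\to\infty}\frac{{\cal Z}(V_0^{n}VV_0^{n'})}{{\cal Z}(V_0^{n+n'})}.\tag{2.3}$$

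Appendix A shows that this limit exists for $|\theta|<\theta_0$, with $\theta_0$ independent of $V$. It is holomorphic in $\theta$ and in the entries of $Q,\theta R,\theta S,\theta M$, regarded as independent variables. Moreover,

$$\lim_{n\to\infty}\frac{{\cal Z}(V_0^nVV_0^nV'V_0^n)}{{\cal Z}(V_0^{3n})}=\Lambda[V]\,\Lambda[V'].\tag{2.4}$$

Write $\Lambda_0=\Lambda[V_0]=\chi e^{\Omega}$ and $\tau=(\beta t)^2=-\theta^2$. Then

$${\cal W}=-\beta\Big(\nu-\frac U4\Big)+\ln\chi+\Omega,\qquad \Omega=\sum_{k\ge1}\Omega_k\tau^k .\tag{2.5}$$

We now introduce a family of impurities. Take numbers with

$$x\bar x=y\bar y=\theta^2,\qquad x+\bar x-y-\bar y=2a .\tag{2.6}$$

The bar does not denote complex conjugation. Put $\xi^2=\bar x$, $\eta^2=\bar y$ and $\Delta=\bar x-\bar y$. The site $V(x,y)$ is $D_+\oplus D_-$ with $Q=\frac12(a+\Delta)\Gamma$ and

$$\theta R=\xi\,[(x-\bar y)E+F],\qquad \theta S=\eta\,[(y-\bar x)E+F],\qquad \theta M=\xi\eta .\tag{2.7}$$

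By *b)*, its factor $\Lambda(x,y)$ is even in each of $\xi,\eta,\theta$. It is therefore holomorphic in $x,\bar x,y,\bar y,\theta^2$. Writing $\Lambda(\bar x,y)$ means that $x$ and $\bar x$ have been exchanged. We abbreviate $X=x-\bar x$, $Y=y-\bar y$ and $Z=z-\bar z$.

## 3. Useful Identities for the Impurity Factors

### 3.1. Exchange with a Hubbard Site

We first show that $V_0V$ and $VV_0$ are isomorphic for $V=V(x,y)$.

Write $R=eE+fF$, $S=e'E+f'F$ and $s^2=1-M^2$. Since $M^2x=\bar y$ and $M^2y=\bar x$, eq. (2.6) gives $s^2(x-y)=2a$. Hence $s\ne0$ and $\Delta=-2aM^2/s^2$. From (2.7),

$$ef=e'f'=s^2,\qquad \theta(ef'-fe')=2aM,\qquad Q=\frac a2\,\frac{1-3M^2}{s^2}\,\Gamma .\tag{3.1}$$

Choose Majorana components $\gamma_1,\dots,\gamma_4$, with $\{\gamma_i,\gamma_j\}=2\delta_{ij}$ and $\gamma_1\gamma_2\gamma_3\gamma_4=\Gamma$. In these components $S\cdot R=-\frac12\sum_iS_iR_i$. With $C=(ef'+fe')/2$ and $D=aM/\theta$, we have

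$$R_i=(C+D\Gamma)S_i/s^2,\qquad S_i=(C-D\Gamma)R_i/s^2 .$$

Let $\gamma_i$ refer to the Hubbard site, and let ${\cal R},{\cal S}$ be the operators (2.1) of the product.

- In $V_0V$, put $\gamma_i'=S_i/s$. Then ${\cal R}=\gamma$ and ${\cal S}=M\gamma+s\gamma'$.
- In $VV_0$, put $\gamma_i'=R_i/s$. Then ${\cal S}=\gamma$ and ${\cal R}=M\gamma+s\gamma'$.

In both cases the $\gamma_i'$ are Majorana operators whose product is the $\Gamma$ of the impurity, and

$$\{{\cal R}_i,{\cal R}_j\}=\{{\cal S}_i,{\cal S}_j\}=2\delta_{ij},\qquad\{{\cal R}_i,{\cal S}_j\}=2M\delta_{ij}.$$

This is a nondegenerate Clifford algebra with eight generators, and it has a unique representation of dimension 16. So there is an isomorphism, unique up to a factor, that matches ${\cal R}$ and ${\cal S}$ in the two products. It commutes with $G$, because $G$ has no nontrivial characters.

It remains to compare the operators $Q$. Let a quartic monomial in two letters denote the average over all the ways of placing those letters in the positions $1,2,3,4$. For example,

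$$4\gamma\gamma'^3=\gamma_1\gamma_2'\gamma_3'\gamma_4'+\gamma_1'\gamma_2\gamma_3'\gamma_4'+\cdots=-\sum_i\gamma_i\,(\gamma_1'\gamma_2'\gamma_3'\gamma_4')\,\gamma_i' .$$

Such monomials transform under linear substitutions like commuting ones. From (2.1) and (3.1),

$$Q=\mp\frac{\theta C}{2s}\sum_i\gamma_i\gamma_i'+\frac a2\Big\{\gamma^4+\frac{4M}s\gamma\gamma'^3+\frac{1-3M^2}{s^2}\gamma'^4\Big\},$$

with the upper sign for $V_0V$ and the lower sign for $VV_0$. Eliminating $\gamma$ and $\gamma'$ gives, in both cases,

$$
\begin{aligned}
Q=&-\frac{\theta C}{4s^2}\sum_i[{\cal R}_i,{\cal S}_i]\\
&+\frac a{2s^6}\Big\{(1-3M^2)({\cal R}^4+{\cal S}^4)+8M^3({\cal R}^3{\cal S}+{\cal R}{\cal S}^3)-6M^2(1+M^2){\cal R}^2{\cal S}^2\Big\}.
\end{aligned}
$$

This proves the isomorphism. We may thus move $V(x,y)$ along the chain without changing $\cal Z$. By (2.4), for any site $V'$,

$$\Lambda[V(x,y)V']=\Lambda(x,y)\,\Lambda[V'].\tag{3.2}$$

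### 3.2. Fusion of Two Impurities

The space of two four-dimensional sites is spanned by:

- the symmetric tensors $u\otimes u$ and $v\otimes v$;
- the mixed vectors ${\bf m}_1(u,v)=u\otimes v$ and ${\bf m}_2(u,v)=v\otimes u$;
- the singlets ${\bf n}_\pm=|1\rangle|2\rangle-|2\rangle|1\rangle$ of $D_\pm\otimes D_\pm$.

Let $O$ be the sum of $e_1E+f_1F$ on the first site and $e_2E+f_2F$ on the second, evaluated at $(\phi,\psi)$. Let $\circ$ denote the symmetrized product. Using $u\otimes\phi=u\circ\phi+\frac12[u,\phi]{\bf n}_+$ and its analogue in $D_-$, we get

$$
\begin{aligned}
O\,u\otimes u&=[\phi,u]\,(f_2{\bf m}_1+f_1{\bf m}_2)(u,\psi),\\
O\,v\otimes v&=[\psi,v]\,(e_1{\bf m}_1-e_2{\bf m}_2)(\phi,v),\\
O\,{\bf n}_+&=(f_2{\bf m}_1-f_1{\bf m}_2)(\phi,\psi),\\
O\,{\bf n}_-&=-(e_1{\bf m}_1+e_2{\bf m}_2)(\phi,\psi),\\
O\,(c_1{\bf m}_1+c_2{\bf m}_2)(u,v)&=(c_1e_2+c_2e_1)[\psi,v]\,u\circ\phi+(c_1f_1-c_2f_2)[\phi,u]\,v\circ\psi\\
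&\quad+\tfrac12[\phi,u][\psi,v]\{(c_2e_1-c_1e_2){\bf n}_++(c_1f_1+c_2f_2){\bf n}_-\}.
\end{aligned}\tag{3.3}
$$

The coupling $(e'E+F)_1\cdot(eE+F)_2$ annihilates the symmetric tensors. On the other vectors it acts as

$${\bf m}_1\to-e\,{\bf m}_2,\qquad{\bf m}_2\to e'{\bf m}_1,\qquad{\bf n}_+\to2{\bf n}_-,\qquad{\bf n}_-\to-2ee'{\bf n}_+ .\tag{3.4}$$

Consider $V(x,z)V(\bar z,y)$, where

$$x+\bar x=w+2a,\qquad z+\bar z=w,\qquad y+\bar y=w-2a .\tag{3.5}$$

Choose the two inner square roots with product $\theta$. Then the product site has $\theta M=\xi\eta$. Its operators $\theta R/\xi$ and $\theta S/\eta$ have the form $O$, with $f_1=f_2=1$ and, respectively,

$$(e_1,e_2)=(x-\bar z,\ \bar z-\bar y)\qquad\text{and}\qquad(e_1,e_2)=(z-\bar x,\ y-z).$$

The sums $e_1+e_2$ are $x-\bar y$ and $y-\bar x$. The difference $e_1-e_2$ has the same value, $\delta=Z+2a-\Delta$, for both operators.

By (3.3), the vectors $u\otimes u$, ${\bf m}={\bf m}_1+{\bf m}_2$ and ${\bf n}=\delta{\bf n}_++2{\bf n}_-$ span a subspace invariant under $R$ and $S$. On it, $O=(e_1+e_2)E_++F_+$, where the nonzero actions are

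$$
\begin{aligned}
F_+:&\quad u\otimes u\to[\phi,u]\,{\bf m}(u,\psi),&&{\bf m}(u,v)\to\tfrac12[\phi,u][\psi,v]\,{\bf n},\\
E_+:&\quad{\bf m}(u,v)\to[\psi,v]\,u\circ\phi,&&{\bf n}\to-{\bf m}(\phi,\psi).
\end{aligned}
$$

In the quotient, let ${\bf m}$ and ${\bf n}$ denote the classes of ${\bf m}_1$ and $-\frac12{\bf n}_+$. There $O=(e_1+e_2)E_-+F_-$, with

$$
\begin{aligned}
E_-:&\quad v\otimes v\to[\psi,v]\,{\bf m}(\phi,v),&&{\bf m}(u,v)\to\tfrac12[\phi,u][\psi,v]\,{\bf n},\\
F_-:&\quad{\bf m}(u,v)\to[\phi,u]\,v\circ\psi,&&{\bf n}\to-{\bf m}(\phi,\psi).
\end{aligned}
$$

The operator $Q$ consists of $\frac12(a+\bar x-\bar z)\Gamma_1+\frac12(a+z-\bar y)\Gamma_2$ and the coupling (3.4), with $e'=z-\bar x$ and $e=\bar z-\bar y$. It preserves the subspace. On the three components $u\otimes u,{\bf m},{\bf n}$ it equals $Z/2+Q_+$, where

$$Q_\pm=\pm\big(a+\tfrac12\Delta,\ -\tfrac12\Delta,\ a-\tfrac32\Delta\big).$$

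The first two values are immediate. The third requires $\delta\Delta=2(z-\bar x)(\bar z-\bar y)$. This is obtained by adding the two consequences of (3.5),

$$(z-\bar x)(\bar z-\bar x)=2a\bar x,\qquad(z-\bar y)(\bar z-\bar y)=-2a\bar y .$$

The operator $Q$ takes opposite values on $u\otimes u$ and $v\otimes v$, and it is traceless on the mixed vectors and on the singlets. On the quotient it therefore equals $-Z/2+Q_-$.

Define the eight-dimensional sites $V_\pm(x,y)$ by (2.7), using $E_\pm,F_\pm$ and $Q_\pm$. They do not depend on which of the two roots is called $z$. Let $\Lambda_\pm(x,y)$ be their factors. By *a)* and (3.2),

$$\Lambda(x,z)\,\Lambda(\bar z,y)=e^{-Z/2}\Lambda_+(x,y)+e^{Z/2}\Lambda_-(x,y).\tag{3.6}$$

### 3.3. A Determinant Identity

Now consider $V(x,y)V(\bar x,\bar y)$, with $x+\bar x=w+a$ and $y+\bar y=w-a$. Take $\theta/\xi$ and $\theta/\eta$ as the square roots for the second site, so that the product has $M=1$. Put

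$$P=x-\bar y,\qquad P'=y-\bar x,\qquad \omega=\eta/\xi,\qquad k=\xi P/\eta=\eta P'/\xi\ne0 .$$

Then $P-P'=2a$ and $P+P'=X+Y$. The coefficients $(e_1,f_1;e_2,f_2)$ are

$$\theta R:\ (\xi P,\ \xi;\ -\eta P',\ \eta),\qquad\theta S:\ \frac\theta{\xi\eta}\,(\eta P',\ \eta;\ -\xi P,\ \xi).$$

By (3.4), $Q=2a$ on $u\otimes u$ and $Q=-2a$ on $v\otimes v$, while

$$
\begin{aligned}
Q{\bf m}_1&=\tfrac12(Y-X){\bf m}_1+\omega P'{\bf m}_2,&Q{\bf n}_+&=2a\,{\bf n}_++2\omega\,{\bf n}_-,\\
Q{\bf m}_2&=\tfrac12(X-Y){\bf m}_2+\omega P'{\bf m}_1,&Q{\bf n}_-&=-2a\,{\bf n}_-+2\omega P'^2{\bf n}_+ .
\end{aligned}
$$

The singlet ${\bf n}=k{\bf n}_++{\bf n}_-$ is annihilated by $R$ and $S$, and $Q{\bf n}=(X+Y){\bf n}$. By (3.3), every singlet produced by $R$ or $S$ is proportional to ${\bf n}$. The site therefore has three layers. The lowest is $\mathbb C{\bf n}$. The highest is one-dimensional, with $R=S=0$ and $Q=-(X+Y)$. The middle layer has dimension 14.

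In the middle layer we use the vectors $u\otimes u$, $k^{-1}v\otimes v$ and

$${\bf m}_R=\eta\,{\bf m}_1+\xi\,{\bf m}_2,\qquad{\bf m}_S=\theta\,({\bf m}_1/\eta+{\bf m}_2/\xi).$$

The last two are independent, since $\Delta\ne0$. Put ${\bf b}=[\psi,v]\,u\circ\phi-[\phi,u]\,k^{-1}v\circ\psi$. With the arguments of (3.3) understood,

$$
\begin{aligned}
\theta R:&\quad u\otimes u\to[\phi,u]{\bf m}_R,\quad k^{-1}v\otimes v\to[\psi,v]{\bf m}_R,\quad{\bf m}_R\to0,\quad{\bf m}_S\to2a\theta\,{\bf b},\\
\theta S:&\quad u\otimes u\to[\phi,u]{\bf m}_S,\quad k^{-1}v\otimes v\to[\psi,v]{\bf m}_S,\quad{\bf m}_S\to0,\quad{\bf m}_R\to-2a\theta\,{\bf b},\\
Q:&\quad{\bf m}_R\to-w\,{\bf m}_R+2\theta\,{\bf m}_S,\qquad{\bf m}_S\to w\,{\bf m}_S-2\theta\,{\bf m}_R .
\end{aligned}
$$

The last line uses

$$
\begin{aligned}
P+\tfrac12(X-Y)&=2x-w,&P'-\tfrac12(X-Y)&=2y-w,\\
P-\tfrac12(X-Y)&=w-2\bar y,&P'+\tfrac12(X-Y)&=w-2\bar x .
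\end{aligned}
$$

The middle layer thus depends only on $a$, $\theta$ and $w$, and it is unchanged when $x$ and $\bar x$ are exchanged. The two outer layers contribute $2\cosh(X+Y)$ to the impurity factor. Subtracting the same decomposition with $x\leftrightarrow\bar x$, we obtain

$$\Lambda(x,y)\Lambda(\bar x,\bar y)-\Lambda(\bar x,y)\Lambda(x,\bar y)=4\sinh X\,\sinh Y .\tag{3.7}$$

### 3.4. Dependence on the Spectral Parameter

Let $j=1$ for $V$ and $j=2$ for $V_\pm$. We regard the impurity factors as functions of $w$, where $x+\bar x=w+ja$ and $y+\bar y=w-ja$, choosing the roots with $|\bar x|,|\bar y|\le|\theta|$. These functions are holomorphic outside two short cuts centred at $w=\mp ja$.

Each of the three sites has an integer grading, raised by $F$ and lowered by $E$. Conjugation by $c^{\rm grade}$ replaces $(E,F)$ by $(E/c,\,cF)$.

*i) Value at infinity.* Taking $c=\theta/\xi$ gives

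$$R=\Big(1-\frac{\bar y}x\Big)E+F,\qquad S=\frac\xi\eta\Big(1-\frac{\bar x}y\Big)E+\frac\eta\xi F .$$

As $w\to\infty$ we may take $\eta/\xi\to1$. Then $R,S\to E+F$ and $M,\Delta\to0$, so $V$ tends to $V_0$. Eq. (3.3) with coefficients $(1,1;0,0)$ shows that $V_\pm$ tends to $V_0$ times a decoupled doublet $D_\pm$, with $Q$ shifted by $\pm a/2$. Hence

$$\Lambda\to\Lambda_0,\qquad\Lambda_\pm\to\chi_\pm\Lambda_0 .$$

*ii) Reflection.* Reversing the chain exchanges $R$ and $S$ and changes the sign of every coupling. By *b)*, an impurity factor is therefore invariant under

$$(\theta R,\theta S,\theta M)\to(\theta S,\theta R,-\theta M).$$

The substitution $(x,y;\xi,\eta)\to(-y,-x;i\eta,i\xi)$, followed by conjugation with $c=-i$, produces exactly this change and leaves $Q$ fixed. So the factors are even in $w$.

*iii) Removal of the cuts.* As $\theta\to0$, the couplings (2.7) tend to zero uniformly for $|w|\le3|a|$. There $\Lambda\to\chi$ uniformly, and the maximum principle extends this to the whole cut plane. Thus $\ln\Lambda$ is well defined for small $\theta$.

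Let $f$ be $\ln\Lambda$ or $\Lambda_\pm$. Near the cut at $w=-ja$, the function $f$ is holomorphic in $(x,\bar x)$ around $(0,0)$. Sorting its monomials gives $f=f_0+f_1(\bar x)+f_2(x)$, where the three terms also depend holomorphically on $\theta^2=x\bar x$, and $f_1(0)=f_2(0)=0$.

Put $h=f_1-f_2$. Then $f-h(\bar x)$ is symmetric in $x$ and $\bar x$, so it is holomorphic in $w$ across this cut. By *ii)*, subtracting $h(-\bar y)$ removes the other cut. By *i)* and Liouville's theorem, what remains is the constant $f(\infty)$.

With $p_\pm=\chi_\pm/\chi$, we conclude that

$$
\begin{aligned}
\Lambda(x,y)&=\Lambda_0\exp[\ell(\bar x)+\ell(-\bar y)],\\
\Lambda_\pm(x,y)&=\Lambda_0\,\chi\,[\,p_\pm+g_\pm(\bar x)+g_\pm(-\bar y)].
\end{aligned}\tag{3.8}
$$

Here $\ell(\zeta)$ and $g_\pm(\zeta)$ are convergent power series in $\zeta$ and $\tau$ that vanish at $\zeta=0$. By analytic continuation, (3.8) holds whenever $x$ and $\bar x$ are both small, whichever of them is larger. The same is true for $y$ and $\bar y$.

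## 4. Calculation of the Coefficients of the Grand Canonical Partition Function

### 4.1. The Recursion to All Orders

We write (3.6) for both choices of $z$ and solve for $\Lambda_\pm$:

$$2\sinh Z\;\Lambda_\pm(x,y)=\pm\big[e^{\pm Z/2}\Lambda(x,\bar z)\Lambda(z,y)-e^{\mp Z/2}\Lambda(x,z)\Lambda(\bar z,y)\big].$$

We use this for $x$ and for $\bar x$, and apply (3.7) to the pair $(x,z)$. The result is

$$\Lambda_\pm(\bar x,y)\Lambda(x,z)-\Lambda_\pm(x,y)\Lambda(\bar x,z)=\pm2e^{\pm Z/2}\,\Lambda(z,y)\sinh X .\tag{4.1}$$

From now on $z$ and $\bar z$ are small independent variables, with $z\bar z=-\tau$ and $w=z+\bar z$. Define

$$\epsilon=\frac1{\beta U},\qquad r_\pm=\frac{e^{\mp a}}{\chi^2}.$$

Let $b_j$ be the small root of $b+\theta^2/b=w+2ja$. It is the power series fixed by

$$b_j=\frac\epsilon j\,(z-b_j)(\bar z-b_j),\qquad b_j=-\frac{\epsilon\tau}j+\cdots .$$

Inserting (3.8) in (3.6), with $\bar x=b_1$ and $\bar y=b_{-1}$, we obtain

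$$
\boxed{\begin{aligned}
&\Omega+\ell(z)+\ell(-\bar z)+\ell(b_1)+\ell(-b_{-1})\\
&\qquad=\ln\sum_\pm e^{\mp(z-\bar z)/2}\big[p_\pm+g_\pm(b_1)+g_\pm(-b_{-1})\big].
\end{aligned}}\tag{4.2}
$$

In (4.1) we take $x,\bar x$ small and rename them $z,\bar z$. The other two points then have small roots $b_{-1}$ and $b_{-2}$, and the former $Z$ becomes $w-2a-2b_{-1}$. Inserting (3.8), we obtain

$$
\boxed{\begin{aligned}
&\big[p_\pm+g_\pm(z)+g_\pm(-b_{-2})\big]e^{\ell(\bar z)}-\big[p_\pm+g_\pm(\bar z)+g_\pm(-b_{-2})\big]e^{\ell(z)}\\
&\quad=\pm2r_\pm\sinh(z-\bar z)\,\exp\Big\{-\Omega\pm\Big(\frac w2-b_{-1}\Big)+\ell(b_{-1})-\ell(-b_{-1})+\ell(-b_{-2})\Big\}.
\end{aligned}}\tag{4.3}
$$

This system is triangular. Give $z,\bar z,\zeta$ degree 1 and $\tau$ degree 2, and let $f^{(n)}$ be the part of degree $n$ of a series $f$. Each $b_j$ starts at degree 2, so substituting it for $\zeta$ raises the degree. The parts of degree $n$ of (4.2) and (4.3) therefore read

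$$
\begin{aligned}
\Omega^{(n)}+\ell^{(n)}(z)+\ell^{(n)}(-\bar z)&=\cdots,\\
g^{(n)}_\pm(z)-g^{(n)}_\pm(\bar z)&=p_\pm\big[\ell^{(n)}(z)-\ell^{(n)}(\bar z)\big]+\cdots,
\end{aligned}\tag{4.4}
$$

where the dots involve only unknowns of lower degree.

The monomials $\tau^j$, $\tau^jz^k$ and $\tau^j\bar z^k$, with $k\ge1$, are linearly independent. In the first line, the coefficient of $\tau^{n/2}$ gives $\Omega^{(n)}$, and those of $\tau^jz^k$ give $\ell^{(n)}$. The coefficients of $\tau^jz^k$ in the second line then give $g_\pm^{(n)}$.

Thus the system has exactly one solution in power series, and its $\Omega$ is the function in (2.5). Each $\Omega_k$ is a polynomial in $p_+,r_+,r_-,\epsilon$ with rational coefficients. This proves result *i)*.

### 4.2. The Exact Coefficients up to Order $t^6$

We put

$$m=p_--p_+,\qquad\kappa=p_+p_-,\qquad\rho=r_--r_+,\qquad\sigma=p_-r_++p_+r_- .$$

Let $f_{kj}$ denote the coefficient of $\zeta^k\tau^j$ in $f$. At degree 1 we get $\ell_{10}=m/2$ and $g_{\pm,10}=p_\pm m/2\pm2r_\pm$. The coefficient of $\tau$ in (4.2) is

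$$\Omega_1-2\epsilon\,\ell_{10}=\kappa-2\epsilon\,(g_{+,10}+g_{-,10}).$$

For the next steps it is convenient to use $h=1+g_++g_--e^\ell$ and $d=p_+g_--p_-g_+$. The recursion gives

$$
\begin{aligned}
\ell_{20}&=\tfrac12\kappa,\qquad\ell_{30}=-\tfrac16m\kappa,\qquad\ell_{11}=-\tfrac12m\kappa+4\epsilon\sigma,\\
\ell_{21}&=\tfrac16\kappa(1-6\kappa)-2\epsilon m\sigma+4\epsilon^3\rho,\\
d_{10}&=-2\sigma,\qquad d_{20}=2\kappa\rho-m\sigma,\\
d_{11}&=m\kappa\rho-m^2\sigma+\epsilon(m\sigma+8\sigma\rho-4\kappa\rho),\\
h_{10}&=-2\rho,\qquad h_{20}=2\sigma+m\rho,\qquad h_{30}=-\tfrac7{12}\rho,\\
h_{11}&=m\sigma+\epsilon\big(8\rho^2-\tfrac18m^2-3m\rho-4\sigma\big),\\
h_{21}&=\tfrac12m^2\sigma-m\kappa\rho+\epsilon\big(\tfrac32m\sigma+\tfrac34m^2\rho+\tfrac98\rho-\tfrac1{32}m-8\sigma\rho-4m\rho^2\big)\\
&\quad-\epsilon^2\big(4\sigma+\tfrac72m\rho+\tfrac1{16}m^2\big),\\
h_{12}&=m\sigma\big(\tfrac16-2\kappa\big)+\epsilon\big(\tfrac14m^2\kappa-\tfrac12m^2\sigma+8\sigma^2-12m\sigma\rho+3m\kappa\rho\big)\\
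&\quad+\epsilon^2\big(\tfrac1{32}m-\tfrac{15}2m\sigma-\tfrac{17}8\rho-\tfrac{15}4m^2\rho+32\sigma\rho+36m\rho^2-64\rho^3\big)\\
&\quad+\epsilon^3\big(8\sigma+\tfrac{15}2m\rho-16\rho^2+\tfrac1{16}m^2\big).
\end{aligned}
$$

The coefficient $\ell_{12}$ cancels at order $\tau^3$. The coefficients of $\tau$, $\tau^2$ and $\tau^3$ in (4.2) then yield

$$\Omega_1=\kappa+4\epsilon\rho,\tag{4.5}$$

$$\Omega_2=\tfrac14\kappa(1-6\kappa)-6\epsilon m\sigma+12\epsilon^2(\sigma+m\rho-2\rho^2)-12\epsilon^3\rho,\tag{4.6}$$

$$
\begin{aligned}
\Omega_3={}&\tfrac1{36}\kappa(1-30\kappa+120\kappa^2)+\epsilon\big[(24\kappa-\tfrac{10}3)m\sigma+2m^2\kappa\rho\big]\\
&+\epsilon^2\big[64m\sigma\rho-32\sigma^2-24m\kappa\rho\big]\\
&+\epsilon^3\big[40m\sigma+(\tfrac{20}3+20m^2)\rho-96\sigma\rho-144m\rho^2+\tfrac{640}3\rho^3\big]\\
&+\epsilon^4\big[128\rho^2-80(\sigma+m\rho)\big]+80\epsilon^5\rho .
\end{aligned}\tag{4.7}
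$$

Eqs. (4.5) and (4.6) agree with the results of Kubo and Liu, as written in eqs. (32)–(33) of [4]. In (4.7) the poles at $U=0$ cancel for all $\nu$ and $\lambda_B$, and the limit is the free fermion coefficient.

## 5. The Grand Canonical Partition Function to Arbitrary Order

### 5.1. Cost of the Coefficient of $\beta^n$

We run (4.4) with $p_+,r_+,r_-,\epsilon$ as indeterminates, and $p_-=1-p_+$. Three bounds follow by induction on the degree $n$.

*i) Degrees.* In the indeterminates, $\Omega^{(n)}$ and $\ell^{(n)}$ have degree at most $2n-1$, and $g_\pm^{(n)}$ has degree at most $2n$. Indeed, the part of degree $i$ of $b_j$ is proportional to $\epsilon^{i-1}$. So each power of $\epsilon$ introduced by a substitution raises the degree in $z,\bar z$ by one. In (4.2), $p_+$ always multiplies a series without constant term. In (4.3), so do $p_+$ and $r_\pm$. The bounds are then preserved by products.

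*ii) Denominators.* Consider the series whose part of degree $n$ becomes integral when multiplied by $2^nn!$. They include $b_{\pm1}$, $b_{-2}$ and the explicit exponentials in (4.2)–(4.3). The class is closed under products, under $\exp$ and $\ln(1+\cdot)$ of series without constant term, and under the substitutions $\zeta\to\pm b_j$ that occur. Hence it contains $\Omega$, $\ell$ and $g_\pm$.

*iii) Sizes.* Let $\|\cdot\|$ be the sum of the absolute values of all numerical coefficients. Suppose that the parts of degree $i<n$ have norm at most $C^{i^2}$. They are then majorized by $\sum_{i\ge1}(A\zeta)^i$, with $A=C^{n-1}$. The equations are built from fixed convergent series, so the right-hand sides of (4.4) have norm at most $C_1^nA^n$, with an absolute constant $C_1$. Taking $C\ge C_1$ gives the bound $C^{n^2}$ at degree $n$.

Truncated at degree $n$, the unknown series therefore have $O(n^6)$ rational coefficients, each of $O(n^2)$ bits. One step of the recursion needs $O(n)$ products of truncated series, and the intermediate results obey polynomial bounds of the same kind. So all the $\Omega_k$ with $2k\le n$ are obtained in time polynomial in $n$.

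To obtain $W_n$, note that $(\beta U)^{4k}\Omega_k$ is a polynomial in $\beta U,p_+,r_\pm$. These are explicit analytic functions of $\beta U,\beta\nu,\beta\lambda_B$ near the origin, where $\chi=4$. We expand them to total degree $2n$, substitute, and divide by $(\beta U)^{4k}$. The division is exact, because $\Omega_k$ is analytic at $U=0$ (Appendix A). This also covers the case $U=0$. Eq. (2.5) then gives $W_n$ in polynomial time, which proves result *ii)*.

The same coefficients describe finite rings. By the linked cluster theorem, a cluster that winds around a ring of $N$ sites first contributes at order $t^N$. For $N>n$, the coefficient of $\beta^n$ in $\ln{\rm Tr}\,e^{-\beta{\bf K}}$ is therefore exactly $NW_n$. The series for the energy, the density, the magnetization and the double occupancy follow by differentiation.

The first coefficients are $W_0=\ln4$ and

$$W_1=\frac U4-\nu,\qquad W_2=\frac{t^2}2+\frac{U^2}{32}+\frac{\nu^2+\lambda_B^2}4,\qquad W_3=\frac{U(\lambda_B^2-\nu^2)}{16}.$$

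Eq. (5.6) of [1] has an additional term $-\nu t^2/4$ in $W_3$. That term cannot be present, since $\chi$ and $\Omega$ are even in $\nu$. It is also absent from [2].

Eqs. (4.5)–(4.7), together with the free fermion value of the $t^8$ term, determine $W_n$ for all $n\le9$. There is no term $t^8U\beta^9$, because of the particle–hole symmetry $U\to-U$, $\nu\leftrightarrow\lambda_B$. For example, at $\nu=\lambda_B=0$ and with $u=U/4$,

$$W_8=-\frac{17}{4608}t^8-\frac{31}{252}t^6u^2-\frac{221}{840}t^4u^4-\frac{34}{315}t^2u^6-\frac{17}{2520}u^8 .$$

### 5.2. The Free Energy at Any Temperature

Fix rational $t,U,\nu,\lambda_B$ and a rational $\beta>0$. The Jordan–Wigner transformation maps the open chain to a spin chain with nearest neighbour interaction. Araki [15] proved that the free energy per site of a translation invariant quantum spin chain of finite range depends analytically on the interaction. Hence $\cal W$ is holomorphic and bounded in a complex neighbourhood of $[0,\beta]$. By Appendix A, its Taylor series at the origin is (1.2).

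We continue this series by a device of Barvinok [16]. Let $L(\zeta)=-\ln(1-\zeta)$, take a rational $q<1$ close to 1, and put $R_0=(1+q)/2q>1$. On $|\zeta|\le R_0$ we have

$$-\ln2\le{\rm Re}\,L(q\zeta)\le L(q)+\ln2,\qquad|{\rm Im}\,L(q\zeta)|\le\pi/2 .$$

So $\beta L(q\zeta)/L(q)$ maps this disc into an arbitrarily small neighbourhood of $[0,\beta]$. Replacing $L$ by a long enough Taylor polynomial, in both numerator and denominator, gives a polynomial $\varphi$ with rational coefficients. It satisfies $\varphi(0)=0$ and $\varphi(1)=\beta$, and ${\cal W}\circ\varphi$ is holomorphic and bounded on the disc.

The Taylor coefficients of ${\cal W}\circ\varphi$ are then $O(R_0^{-n})$. The first $n$ of them are computed from $W_0,\dots,W_n$ in polynomial time. Summing $n=O(k)$ of them gives ${\cal W}(\beta)$ with error at most $2^{-k}$. This proves result *iii)*. The polynomial $\varphi$ and the constants depend on the fixed parameters, and we do not estimate that dependence.

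## 6. Conclusions

We have replaced the enumeration of clusters for the Hubbard chain by three power series equations, (4.2)–(4.3). They are derived from the hamiltonian by finite dimensional algebra and a convergent expansion in the hopping. They hold for either sign of $U$, at any density and in any magnetic field.

The equations give the exact coefficient of $\beta^n$ in polynomial time. Combined with Araki's theorem, they also give the free energy at every fixed temperature in time polynomial in the number of digits.

We have not optimized the exponents in these bounds or implemented the recursion; the explicit coefficients were calculated by hand. The winding corrections for rings with $N\le n$ are not treated. The method depends on the exchange property of section 3.1, so it does not apply to general chains.

## Appendix A. Thermodynamic Limit of the Impurity Factors

Here $a$, $\beta\nu$ and $\beta\lambda_B$ may be complex, provided that $\chi\ne0$. In particular, $a=0$ is allowed. All the estimates are locally uniform in these parameters.

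We expand $e^{-Q}$ in a Dyson series in the hopping terms, each of norm $2|\theta|$, and group the terms according to the set of bonds that occur. Even operators on disjoint sets of sites commute, so each group factorizes over the connected components of that set.

Let $B_j$ be the weight of $j$ consecutive Hubbard sites with all $j-1$ bonds present. Put $\delta=e^{2|\theta|}-1$ and $C=4e^{|a|/2}\|J\|$, where $J$ acts on one site. Then

$$B_1=\chi,\qquad|B_j|\le C^j\delta^{j-1}.$$

For ${\cal Z}_N={\cal Z}(V_0^N)$, with ${\cal Z}_0=1$, we have

$$\sum_{N\ge0}{\cal Z}_N\zeta^N=\Big(1-\sum_{j\ge1}B_j\zeta^j\Big)^{-1}.$$

For small $\delta$, Rouché's theorem shows that the denominator has exactly one zero in $|\zeta|\le2/|\chi|$, and that this zero is simple. Call it $1/\Lambda_0$. Then $\Lambda_0$ is holomorphic in all the parameters, it equals $\chi$ at $\theta=0$, and

$${\cal Z}_N=c\,\Lambda_0^N\,(1+o(1)),\qquad c\ne0 .\tag{A.1}$$

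This proves (2.5) for the open chain. Closing the ring adds a bounded operator and does not change the limit.

When an impurity is present, we keep the block $V_0VV_0$ intact and expand only in the other bonds. Let $B_V(i,j)$ be the weight of the block with $i$ further sites attached on the left and $j$ on the right. It is an entire function of $\theta$ and of the entries of $Q,\theta R,\theta S,\theta M$. It satisfies

$$|B_V(i,j)|\le C_V(C\delta)^{i+j},$$

with $C_V$ locally bounded in those entries. We have

$${\cal Z}(V_0^nVV_0^{n'})=\sum_{i<n,\ j<n'}B_V(i,j)\,{\cal Z}_{n-1-i}\,{\cal Z}_{n'-1-j}.$$

Choose $\theta_0$ so small that also $C\delta<|\Lambda_0|/2$. This condition does not involve $V$. By (A.1) and dominated convergence,

$$\Lambda[V]=c\sum_{i,j\ge0}B_V(i,j)\,\Lambda_0^{-i-j-2}.\tag{A.2}$$

The series converges locally uniformly, which gives the holomorphy stated in section 2.1. When $\theta$ and the three couplings vanish, it reduces to ${\rm Tr}_V(Je^{-Q})$.

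Finally, consider the ratio in (2.4). The terms in which the two blocks lie in different components converge, in the same way, to the product of two series (A.2). The remaining terms contain all the $n-1$ bonds between the blocks, and their total contribution is $O\big((C\delta/|\Lambda_0|)^n\big)$. This proves (2.4).
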